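\documentclass[aps,prxquantum,twocolumn,10pt,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Quantum central limit theorem for arbitrary coins:\\ structure and unsolvability of the limit density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak limit theorem (WLT) is the central limit theorem of quantum walks (QWs). Its probability density function (PDF) has been computed for two-state walks in one and two dimensions and for special coins, but not for a general coin with three different steps. We show that in that case no closed formula exists, and we describe the limit law without one.

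For every homogeneous finite-range QW on $\Z^d$ and every initial state, we prove that the limit law is a finite sum of densities on rational affine subspaces. For a coined QW with arbitrary steps and a generic coin, we prove that the inverse velocity map has exactly $n=\binom{2d}{d}\Delta$ complex branches, where $\Delta$ is the volume of the zonotope spanned by the space-time steps. For every finitely supported initial state, the PDF is an algebraic function with Galois group $S_n$. It can therefore be written by radicals only for Konno's walk and for three-state walks with two equal steps. The three-state Fourier walk is an explicit unsolvable example. For generic coins in every dimension, we also prove that the support is connected and bounded by caustics, and we obtain a local limit theorem with independent interference phases.
\end{abstract}

\maketitle

\section{Introduction}

In the classical central limit theorem, one formula serves for every step distribution of finite variance and every dimension. A \emph{quantum walk} (QW) also has a limit law: its position $X_t$, divided by the time $t$, converges in distribution. This is the \emph{weak limit theorem} (WLT). The limit depends on the walk, however, and its probability density function (PDF) has had to be computed model by model. This paper determines the general form of the limit law and shows why the list of explicit PDFs has remained short.

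\subsection{Weak Limit Theorems}

For two-state QWs on the line, Konno \cite{Konno} found that the PDF is a state-dependent weight times
\begin{equation}\label{eq:konno}
f_{\mathrm K}(v;r)=\frac{\sqrt{1-r^2}}{\pi(1-v^2)\sqrt{r^2-v^2}},\qquad |v|<r .
\end{equation}
Formulas of the same kind were later obtained for three-state coins of Grover type \cite{IKS,SBJ}, for Wigner rotation matrices \cite{MKK}, for Grover-type walks on $\Z^2$ \cite{WKKK,MCKB}, and for alternate walks \cite{DiFranco}. Asahara, Funakawa, Seki and Suzuki \cite{AFSS} solved the general two-state alternate walk on $\Z^2$. They inverted the group velocity map by square roots and showed that, when the maximal speed is less than one, the support is bounded by \emph{caustics}, on which the PDF diverges. They proposed other lattices, multi-state coins and higher dimensions as the next problems.

For general homogeneous walks the limit is known to exist \cite{GJS,AVWW,Sako}. Baryshnikov et al.\ \cite{BBBP} expressed the asymptotic amplitudes through the curvature of the dispersion surface at smooth points where this curvature is nonzero. Bressler et al.\ \cite{BGPP} studied multi-state examples by computer algebra and found caustics of very high degree.

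\subsection{Konno Functions for Arbitrary Coins}

These works leave three questions.
\begin{enumerate}
\item \emph{What kind of measure can the limit law be?}
\item \emph{For which steps does a general coin have a PDF in closed form?}
\item \emph{What can be said about the support and the fine structure when there is no formula?}
\end{enumerate}
We answer them in every dimension.
\begin{enumerate}
\item The limit law of any homogeneous finite-range QW is a finite sum of absolutely continuous measures on rational affine subspaces (Theorem~\ref{thm:structure}). No assumption on band crossings or curvature is needed.
\item For a generic coin we count the branches of the inverse velocity map and prove that the Galois group of the PDF is the full symmetric group on them (Theorems~\ref{thm:branches} and~\ref{thm:abel}). This is our main result. It decides the existence of a closed formula for every list of steps; see TABLE~\ref{tab:n}.
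\item For a generic coin the support is connected and bounded by caustics (Theorem~\ref{thm:support}), and the branches interfere with independent uniform phases (Theorem~\ref{thm:local}).
\end{enumerate}

\begin{table}[t]
\begin{tabular}{|l||c|c|c|c|c|}\hline
Steps & $d$ & $N$ & $\Delta$ & $n$ & Radicals\\ \hline
$-1,+1$ & 1&2&1&2& yes\\
$-1,-1,+1$ &1&3&2&4& yes\\
$-1,0,+1$ &1&3&4&8& no\\
vertices of a triangle &2&3&1&6& no\\
$\pm e_1,\pm e_2$ &2&4&4&24& no\\
vertices of a tetrahedron &3&4&1&20& no\\
$\pm e_1,\pm e_2,\pm e_3$ &3&6&12&240& no\\ \hline
\end{tabular}
\caption{The number $n$ of branches for a generic $N$-state coin, and whether the PDF can be written by radicals. The first row is Konno's case.}\label{tab:n}
\end{table}

Section~\ref{sec:models} defines the models and Sec.~\ref{sec:results} states the results. Section~\ref{sec:discussion} compares them with earlier work. The proofs are in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:conclusion} concludes. The appendices treat the local limit theorem and the Fourier walk.

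\section{Models}\label{sec:models}

\subsection{Probability and Dynamics}

A \emph{homogeneous QW} is a translation-invariant unitary operator $U$ of finite range on $\ell^2(\Z^d;\CC^N)$. For a unit vector $\Psi_0$ we set $\Psi_t=U^t\Psi_0$ and $P(X_t=x)=\|\Psi_t(x)\|^2$. Under the Fourier transform $\hat\Psi(k)=\sum_xe^{-ik\cdot x}\Psi(x)$, the operator $U$ becomes a unitary matrix $\hat U(k)$ of trigonometric polynomials on $\TT^d=(\R/2\pi\Z)^d$. Its dispersion surface is
\[
\Sigma=\{(k,\omega)\in\TT^{d+1}\mid \det(e^{-i\omega}-\hat U(k))=0\}.
\]

The number of distinct eigenvalues of $\hat U(k)$ is maximal on an open set of full measure. Let $\Sigma^\circ$ be the part of $\Sigma$ above this set. It is semialgebraic, so it has finitely many connected components. Near a point of $\Sigma^\circ$, the surface $\Sigma$ is the graph of an analytic function $\omega(k)$, with an analytic eigenprojection $\Pi$. On $\Sigma^\circ$ we define the velocity, its Jacobian and the weight by
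\[
v=\nabla\omega,\qquad J=\det\nabla^2\omega,\qquad w=\|\Pi\hat\Psi_0(k)\|^2 .
\]
The WLT \cite{GJS,AVWW,Sako} states that the law of $X_t/t$ converges weakly to
\begin{equation}\label{eq:mu}
\mu=v_*\bigl((2\pi)^{-d}\,w\,dk\bigr),
\end{equation}
the image under $v$ of the indicated measure on $\Sigma^\circ$. Averaging over the $N$ basis states at the origin gives $w=(\operatorname{rank}\Pi)/N$. When the resulting law has a PDF, we call it the \emph{Konno function} $f$ of the walk.

\subsection{Parameters}

The \emph{coined QW} with steps $s_1,\dots,s_N\in\Z^d$ and coin $C\in U(N)$ is
\[
(U\Psi)_i(x)=(C\Psi)_i(x-s_i),
\]
so that $\hat U(k)=\diag(e^{-ik\cdot s_i})\,C$. Steps may be repeated. We assume that the differences $s_i-s_j$ generate $\Z^d$ and that $d\ge1$. This is a normalization: after the drift $s_1$ is subtracted, the walk decouples into the cosets of the lattice generated by the differences. Put $\hat s_i=(s_i,1)$ and
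\begin{equation}\label{eq:n}
\Delta=\sum_{|I|=d+1}\bigl|\det(\hat s_i)_{i\in I}\bigr|,\qquad n=\binom{2d}{d}\Delta ,
\end{equation}
where $I$ runs over subsets of $\{1,\dots,N\}$.

A statement holds for a \emph{generic} coin if it holds outside the zero set of a nonzero polynomial in the entries of $C$, the polynomial depending only on the steps. Since $U(N)$ is connected and Zariski dense in $\CC^{N\times N}$, generic coins form an open dense set of full Haar measure.

\section{Results}\label{sec:results}

\subsection{Structure of the Limit Distribution}

\begin{thm}[All homogeneous walks]\label{thm:structure}
Let $U$ be a homogeneous QW. There are finitely many affine subspaces $A_\alpha\subset\R^d$, defined over $\mathbb Q$ and depending only on $U$, such that for every initial state
\[
\mu=\sum_\alpha\rho_\alpha\,\sigma_\alpha,\qquad \rho_\alpha\in L^1(\sigma_\alpha).
\]
Here $\sigma_\alpha$ is Lebesgue measure on $A_\alpha$, or the Dirac measure if $A_\alpha$ is a point. The part of $\mu$ that is absolutely continuous on $\R^d$ has density
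\begin{equation}\label{eq:rho}
\rho(v)=\frac1{(2\pi)^d}\sum_{\nabla\omega=v,\ J\ne0}\frac{w}{|J|}.
\end{equation}
The number of terms is bounded, and $\rho$ is semialgebraic if $\Psi_0$ has finite support.
\end{thm}

In particular, no such walk in the plane puts positive mass on a circle, on a line of irrational slope, or on a set of dimension between zero and one without atoms.

\subsection{Branches and Closed Formulas}

For the rest of this section $U$ is a coined QW with $N\ge3$. The case $N=2$ is Konno's.

To evaluate \eqref{eq:rho} one has to invert the velocity map. Put $z_i=e^{i(k\cdot s_i-\omega)}$. For complex $k$ and $\omega$, the vector $z$ runs over a torus $T\subset(\CC^*)^N$, on which $(e^{ik_1},\dots,e^{ik_d},e^{-i\omega})$ are coordinates. We multiply and divide vectors in $\CC^N$ coordinatewise, and we identify $z$ with $\diag(z)$. Let $Y_C$ be the variety of all $(z,[\psi],[\varphi])\in T\times\PP^{N-1}\times\PP^{N-1}$ with
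\begin{equation}\label{eq:Y}
(C-z)\psi=0,\qquad \varphi^{\mathsf T}(C-z)=0 .
\end{equation}
By first-order perturbation theory, the velocity is the rational map
\begin{equation}\label{eq:v}
v=\frac{\sum_ip_is_i}{\sum_ip_i},\qquad p_i=\varphi_iz_i\psi_i .
\end{equation}
Its local inverses are the \emph{branches}. A branch over a general $v\in\R^d$ is \emph{real} if $|z_i|=1$ for all $i$. The real branches give the terms of \eqref{eq:rho}.

\begin{thm}[Branches]\label{thm:branches}
For a generic coin, $Y_C$ is smooth and irreducible of dimension $d$. The velocity map has exactly $n$ branches, with $n$ given by \eqref{eq:n}, and its monodromy group is $S_n$.
\end{thm}

\begin{thm}[Galois group of the PDF]\label{thm:abel}
For a generic coin, $\mu$ is absolutely continuous for every initial state. Let $\rho$ be the Konno function or the PDF of any finitely supported initial state. At every point of the support outside a proper algebraic subset of $\R^d$, the germ of $\rho$ is algebraic over $\CC(v_1,\dots,v_d)$, and its minimal polynomial has Galois group $S_n$. If $m$ is the number of real branches at that point, then $m$ is even and the polynomial has degree
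\[
\frac{n!}{(m/2)!^2\,(n-m)!}.
\]
In particular, $\rho$ can be expressed by radicals if and only if $N=3$ and two of the steps are equal.
\end{thm}

The obstruction extends beyond radicals. An algebraic function obtained from rational functions by arithmetic operations, radicals, exponentials, logarithms and indefinite integration has a solvable Galois group \cite{Khovanskii}. Hence, in all the other cases, no formula of this wider kind represents $\rho$ on any open subset of its support.

A familiar coin already shows the phenomenon.

\begin{prop}[Fourier walk]\label{prop:fourier}
Let $d=1$, $s_j=j-1$ and $C_{jl}=e^{2\pi ijl/3}/\sqrt3$ for $j,l=0,1,2$. For every finitely supported initial state, the Galois group of the PDF at a general point of its support is $A_8$ or $S_8$.
\end{prop}

\subsection{Support and Local Limit}

The \emph{caustic} is the closure of the set of velocities of points of $\Sigma^\circ$ with $J=0$.

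\begin{thm}[Support]\label{thm:support}
For a generic coin, the Konno function $f$ and the PDFs of all finitely supported initial states have the same support $S$. It is compact, connected, semialgebraic, and equal to the closure of its interior. Its boundary is contained in the caustic, and $f$ is essentially unbounded near every boundary point.
\end{thm}

For almost every $v$, let $(k_j,\omega_j)$, $j=1,\dots,m$, be the real branches, and put
\[
a_j(v)=(2\pi)^{-d/2}|J_j|^{-1/2}\,\Pi_j\hat\Psi_0(k_j)\in\CC^N .
\]
Then $\rho=\sum_j\|a_j\|^2$. The next theorem describes the oscillations that the WLT averages out.

\begin{thm}[Local limit]\label{thm:local}
For a generic coin, any initial state and any compactly supported continuous function $F$ on $\R^d\times[0,\infty)$,
\begin{multline*}
\lim_{t\to\infty}\frac1{t^d}\sum_{x\in\Z^d}F\Bigl(\frac xt,\;t^dP(X_t=x)\Bigr)\\
=\int\mathbb E\,F\Bigl(v,\Bigl\|\sum_je^{i\theta_j}a_j(v)\Bigr\|^2\Bigr)dv ,
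\end{multline*}
where the $\theta_j$ are independent and uniform on $[0,2\pi)$.
\end{thm}

\section{Discussion}\label{sec:discussion}

\subsection{How the Known Formulas Fit}

The alternate walk $S_2C_2S_1C_1$ of \cite{AFSS} is a diagonal block of the square of
\[
\begin{pmatrix}S_1&0\\0&S_2\end{pmatrix}\begin{pmatrix}0&C_1\\C_2&0\end{pmatrix}.
\]
This is a coined QW with steps $\pm e_1,\pm e_2$, for which the generic Galois group is $S_{24}$. Theorem~\ref{thm:abel} shows that these block coins, the Grover-type coins of \cite{WKKK,MCKB}, and all other four-state coins with a closed-form Konno function lie in one proper algebraic subset of $U(4)$. The same holds in $U(3)$ for the three-state coins of \cite{IKS,SBJ}.

\subsection{Comparison with General Results}

At smooth points of nonzero curvature, the sum over branches in \eqref{eq:rho} goes back to \cite{GJS,BBBP}. The new part of Theorem~\ref{thm:structure} is the description of the bands whose curvature vanishes identically.

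Bressler et al.\ \cite{BGPP} assume that $\Sigma$ is smooth, that is, that bands never cross. Under this assumption they note that the curvature vanishes over the boundary of the velocity range, and in one dimension they ask whether that range can be disconnected. Conical crossings have codimension three and survive perturbation, so the assumption is a real restriction when $d\ge3$. Theorem~\ref{thm:support} allows crossings. Its connectedness argument applies to every coin and answers their question in the negative.

The same authors derive a random-phase law in one dimension, assuming rational independence of the wave numbers of the branches. In Theorem~\ref{thm:local} the required independence is a consequence of the Galois group.

\subsection{Origins of the Methods}

Theorem~\ref{thm:structure} uses the classical linearity of the fibers of a degenerate Gauss map \cite{HN}. It is analogous to the description of degenerate Gauss maps in abelian varieties \cite{GH}.

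The map \eqref{eq:v} is a logarithmic Gauss map. Degrees of such maps are studied in \cite{Huh}, and toric compactifications are used to count critical points of periodic operators in \cite{FS}. When $N=d+1$, Eqs.~\eqref{eq:Y} and \eqref{eq:v} are the equations of Sinkhorn matrix scaling \cite{IW,RW}. The number $\binom{2d}{d}$ is familiar in that setting and from Haagerup's count of cyclic roots \cite{Haagerup}.

We obtain $S_n$ from double transitivity and a transposition, following Harris \cite{Harris}. The Galois theory of systems with generic coefficients \cite{Esterov} does not apply directly, because the coefficients here are built from the principal minors of one matrix.

\section{Proofs}\label{sec:proofs}

We use standard facts on semialgebraic sets \cite{BCR} and Chern classes \cite{EH}. A \emph{general} point of an irreducible variety is a point outside a suitable proper closed subset.

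\subsection{Rigidity of the Velocity Map}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\Sigma_\alpha$ be a connected component of $\Sigma^\circ$, and let $r$ be the maximal rank of $\nabla^2\omega$ on it. Take a point $y$ of rank $r$. A neighborhood of $y$ is mapped by $v$ onto an $r$-dimensional manifold $M$. The Hessian is symmetric, so the tangent space to a fiber is
\[
\ker\nabla^2\omega=(\operatorname{im}\nabla^2\omega)^\perp=(T_vM)^\perp .
\]
This space is constant along the fiber. The fiber through $y$ is therefore an open piece of an affine space, and $\omega$ is affine on it. Thus $\Sigma$ contains a neighborhood of $y$ in $y+W_y$, where
\[
W_y=\{(a,\,v(y)\cdot a)\mid a\in\ker\nabla^2\omega(y)\}.
\]

The equation of $\Sigma$ is analytic on all of $\TT^{d+1}$. Hence $\Sigma$ contains the whole of $y+W_y$, and also its closure, which is a coset of a subtorus. The Lie algebra of this subtorus is a rational subspace of dimension at least $d-r$, contained in $T_y\Sigma$.

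There are only countably many rational subspaces $W$. For one of them, with $\dim W\ge d-r$, the analytic condition $W\subset T_y\Sigma$ holds on a set of positive measure, and hence on all of $\Sigma_\alpha$. It says that $v$ takes its values in
\[
A_\alpha=\{v\mid v\cdot a=b\ \text{ for all }(a,b)\in W\}.
\]
This is a rational affine space of dimension $d-\dim W\le r$. Since $v$ has rank $r$ almost everywhere, $\dim A_\alpha=r$ and $v\colon\Sigma_\alpha\to A_\alpha$ is a submersion outside a null set. It therefore maps absolutely continuous measures to absolutely continuous measures. With \eqref{eq:mu}, this gives the decomposition.

A change of variables on the components with $r=d$ gives \eqref{eq:rho}. The functions $v$ and $J$ are semialgebraic, and so is $w$ for a finitely supported state. The number of isolated points in the fibers of a semialgebraic map is bounded, and the sum of a semialgebraic function over these points is semialgebraic.
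\end{proof}

\subsection{Counting the Branches}\label{sec:count}

Until the end of Sec.~\ref{sec:monodromy}, $C$ is an arbitrary complex matrix. Let
\[
L=\{(a\cdot s_i+b)_{i=1}^N\mid a\in\CC^d,\ b\in\CC\}
\]
be the Lie algebra of $T$. Let $\cY$ be the set of all $(C,z,[\psi],[\varphi])$ satisfying \eqref{eq:Y}. For fixed $z,\psi,\varphi$, the matrix $A=C-z$ is an arbitrary linear map
\begin{equation}\label{eq:A}
A\colon\CC^N/\CC\psi\to\varphi^\perp ,
\end{equation}
where $\perp$ refers to the bilinear pairing. Thus $\cY$ is a vector bundle over $T\times\PP^{N-1}\times\PP^{N-1}$. It is smooth and irreducible of dimension $N^2+d$. Consequently:
\begin{itemize}
\item[$(*)$] A closed subset of $\cY$ of codimension $c$ meets $Y_C$ in dimension at most $d-c$ for general $C$.
\end{itemize}
Let $\cY'\subset\cY$ be the open set where $\sum_ip_i\ne0$. There we normalize $\sum_ip_i=1$ and define
\[
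\pi=(C,v)\colon\cY'\to\CC^{N\times N}\times\CC^d .
\]
Let $\cY^\circ\subset\cY'$ be the open set where all $p_i\ne0$.

\begin{lem}\label{lem:count}
For general $C$, the equations \eqref{eq:Y} define a smooth scheme of pure dimension $d$, and a general $v$ has exactly $n$ preimages.
\end{lem}

\begin{proof}
\emph{Compactification.} Choose a smooth projective toric compactification $\bar T$ of $T$ on which every $z_i$ extends to a morphism to $\PP^1$. Write $z_i=z_i^+/z_i^-$, where $z_i^\pm$ are sections without common zeros of the pullback $M_i$ of $\cO(1)$. The classes $h_i=c_1(M_i)$ satisfy $h_i^2=0$. Put $M=\bigoplus_iM_i$ and
\[
\bar A=z^-C-z^+\colon\cO^N\to M .
\]
Let $\mathcal P\to\bar T$ be the bundle of pairs of lines $[\psi]\subset\cO^N$, $[\varphi]\subset M^*$, with hyperplane classes $\alpha$ and $\beta$. The pair $(\bar A\psi,\varphi^{\mathsf T}\bar A)$ is a section of the rank $2N-1$ bundle
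\[
K=\ker\bigl(M(\alpha)\oplus\cO(\beta)^N\to\cO(\alpha+\beta)\bigr),
\]
where the surjection is $(\xi,\eta)\mapsto\varphi^{\mathsf T}\xi-\eta\psi$. Call its zero scheme $\bar Y_C$.

The sections coming from the larger family $z^-C-z^+C'$ generate $K$ at every point. By Bertini's theorem, a general one vanishes transversally over each torus orbit of $\bar T$. Multiplying on the right by $C'^{-1}$ reduces to $C'=I$. So for general $C$, the scheme $\bar Y_C$ is smooth of pure dimension $d$, and $Y_C$ is dense in it.

\emph{The velocity is a morphism.} The $p_i=\varphi_iz_i^+\psi_i$ are sections of $\cO(\alpha+\beta)$. We claim that $\sum_ip_i\hat s_i$ does not vanish on $\bar Y_C$. Moving along an orbit in the direction $u\in L$ changes $\bar A$ by $-z^+u$. Apply the nonzero functional $(\xi,\eta)\mapsto\varphi^{\mathsf T}\xi$ on $K$ to the derivative of our section. The variations of $\psi$ and $\varphi$ contribute nothing, and the result is $-\sum_iu_ip_i$. By transversality this is nonzero for some $u$, which proves the claim. Hence $v$ extends to a morphism $\bar Y_C\to\PP^d$. The number of preimages of a general point is $\int_{\bar Y_C}(\alpha+\beta)^d$, and they all lie in $Y_C$.

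\emph{The degree.} The Whitney formula gives $c_{2N-1}(K)(\alpha+\beta)=\beta^N\prod_i(\alpha+h_i)$. The degree is therefore
\[
\int_{\mathcal P}(\alpha+\beta)^{d-1}\beta^N\prod_i(\alpha+h_i).
\]
Let $e_j$ be the elementary symmetric functions of the $h_i$. Under pushforward along the two projective bundles, $\alpha^j\prod_i(\alpha+h_i)$ gives $e_{j+1}$, and $\beta^{N-1+l}$ gives the degree $l$ part of $\prod_i(1-h_i)^{-1}$, which is $e_l$. Also $e_{j+1}e_{d-j}=\binom{d+1}{d-j}e_{d+1}$. The degree is thus
\[
\sum_{j=0}^{d-1}\binom{d-1}{j}\binom{d+1}{d-j}\int_{\bar T}e_{d+1}=\binom{2d}{d}\int_{\bar T}e_{d+1}.
\]
Finally, $\int_{\bar T}\prod_{i\in I}h_i$ is the degree of the monomial map $(z_i)_{i\in I}$, which is $|\det(\hat s_i)_{i\in I}|$.
\end{proof}

We record one property of the boundary. Let $u_i$ be the order of $z_i$ along a toric divisor, so that $0\ne u\in L$. If $u_i>0$, then $z_i^+=0$ on the divisor. If $u_i<0$, then $z_i^-=0$, and the $i$th row of $\bar A\psi=0$ gives $z_i^+\psi_i=0$. In both cases $p_i=0$, so $\sum_iu_ip_i=0$. Hence:
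\begin{itemize}
\item[$(**)$] The velocities of $\bar Y_C\setminus Y_C$ lie in finitely many hyperplanes that do not depend on $C$.
\end{itemize}

\subsection{Jacobian of the Velocity Map}

Let $\delta$ be a tangent vector to $\cY'$ with $\delta C=0$, and write $\delta z=zu$. Differentiating \eqref{eq:Y} gives
\begin{equation}\label{eq:tangent}
(C-z)\delta\psi=zu\psi,\qquad (C-z)^{\mathsf T}\delta\varphi=zu\varphi .
\end{equation}
It follows that $u$ lies in $L_p=\{u\in L\mid\sum_ip_iu_i=0\}$. Explicitly, $u_i=a\cdot(s_i-v)$ with $a=i\,\delta k$. If $u'\in L_p$ corresponds to $a'$, then
\[
a'\cdot\delta v=\sum_ip_iu_iu_i'+(zu'\varphi)^{\mathsf T}\delta\psi+(zu'\psi)^{\mathsf T}\delta\varphi .
\]

On $\cY^\circ$, the maps $u\mapsto zu\psi\in\varphi^\perp$ and $u\mapsto zu\varphi\in\psi^\perp$ are injective on $L_p\simeq\CC^d$. Choose bases in which both are the standard inclusion $\iota\colon\CC^d\to\CC^{N-1}$. Let $\xi$ and $\eta$ be the coordinates of $\delta\psi\in\CC^N/\CC\psi$ and $\delta\varphi\in\CC^N/\CC\varphi$ in the dual bases. The equations become
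\begin{equation}\label{eq:matrix}
A\xi=\iota a,\quad A^{\mathsf T}\eta=\iota a,\quad \delta v=Pa+\iota^{\mathsf T}(\xi+\eta).
\end{equation}
Here $A$ is the matrix of \eqref{eq:A}, and $P$ is a symmetric matrix that depends only on $p$. If $A$ is invertible, with inverse $G$, then $(C,k)$ are local coordinates and
\[
\delta v=Ha,\qquad H=P+\iota^{\mathsf T}(G+G^{\mathsf T})\iota .
\]
So $\det H$ is the Jacobian of $\pi$, up to a constant.

\begin{lem}\label{lem:jac}
Let $N\ge3$.
\begin{itemize}
\item[(1)] The set $R\subset\cY^\circ$ where $A$ is invertible and $\det H=0$ is an irreducible hypersurface. At its general point $\det H$ vanishes to first order, and $v\colon R\to\CC^d$ is dominant.
\item[(2)] Write a kernel vector of $d\pi$ at a point of $R$ as $\delta z=zu$, $\delta\psi=r\psi$. The pairs $(u,r)$ obtained in this way are Zariski dense in $L\times\CC^N$.
\item[(3)] If $d\ge2$, then $d\pi$ is injective at a general point of the irreducible hypersurface $E=\{\det A=0\}\subset\cY$.
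\end{itemize}
\end{lem}

\begin{proof}
(1) Fix $z,\psi,\varphi$. The map $G\mapsto H$ is an affine surjection onto the symmetric $d\times d$ matrices, so $\det H$ is an irreducible polynomial in $G$. Since $(N-1)^2>d(d+1)/2$, this polynomial is invariant under a nonzero translation of $G$. The polynomial $\det G$ has no such invariance. Hence $\det H$ has simple zeros with $G$ invertible. This holds for all $z,\psi,\varphi$ allowed in $\cY^\circ$, so $v$ is dominant on $R$.

For fixed $z,\psi,\varphi$ and $a\neq0$, the equation $Ha=0$ imposes $d$ independent affine conditions on $G$. Its solutions form an affine bundle over an irreducible base. The part with $G$ invertible is open and dense, and its image is $R$. So $R$ is irreducible.

(2) By this density we may allow singular $G$. We want $G$ with $G(zu\psi)=r\psi$ modulo $\psi$ and $Ha=0$. The component $a\cdot Ha=0$ reads $\sum_ip_iu_i(u_i+2r_i)=0$. The other $d-1$ components only prescribe the numbers $(zu\varphi)^{\mathsf T}G(zu'\psi)$ for $u'$ in a complement of $u$ in $L_p$, and these can be chosen freely. It therefore suffices to solve
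\[
\sum_ip_iu_i=0,\qquad\sum_ip_iu_i(u_i+2r_i)=0
\]
with all $p_i\ne0$ and $\sum_ip_i\ne0$. For general $(u,r)$ and $N\ge3$, the plane spanned by $u$ and $u(u+2r)$ contains neither a coordinate vector nor $(1,\dots,1)$. So such a solution exists.

(3) One example suffices. Take
\[
A=\lambda^{-1}\left[\begin{pmatrix}0&1\\0&0\end{pmatrix}\oplus I_{N-3}\right]
\]
and suppose that $\delta v=0$ in \eqref{eq:matrix}. The first two equations give $a_1=a_2=\xi_2=\eta_1=0$, and $\xi_j=\eta_j=\lambda(\iota a)_j$ for $j\ge3$. The third gives $(Pa)_j+2\lambda a_j=0$ for $3\le j\le d$. For large $\lambda$ this forces $a=0$. The first two components of the third equation then give $\xi_1=\eta_2=0$.
\end{proof}

\subsection{Monodromy of the Inverse Velocity Maps}\label{sec:monodromy}

We now prove Theorem~\ref{thm:branches}. Choose a dense Zariski open set $B$ of pairs $(C,v)$ over which $\pi$ is an unramified covering of degree $n$, with all fibers in $\cY^\circ\setminus E$. Its monodromy group $\Gamma\subset S_n$ is transitive because $\cY$ is irreducible.

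\subsubsection{Double transitivity}

The ordered pairs of distinct points in a common fiber form a covering $B_2$ of $B$, of pure dimension $N^2+d$. We show that $B_2$ is irreducible.

Let $(z,\psi,\varphi)$ and $(z',\psi',\varphi')$ be such a pair. Off $E$, the vector $z$ determines $[\psi]$ and $[\varphi]$, so $z\ne z'$. Since $z=C\psi/\psi=C^{\mathsf T}\varphi/\varphi$, we also have $[\psi]\ne[\psi']$ and $[\varphi]\ne[\varphi']$.

Given these data, the conditions \eqref{eq:Y} prescribe $C$ on a plane and $C^{\mathsf T}$ on a plane. They are compatible exactly when
\[
\varphi^{\mathsf T}(z'-z)\psi'=\varphi'^{\mathsf T}(z-z')\psi=0 .
\]
In that case $C$ ranges over an affine space of dimension $(N-2)^2$. Put
\begin{gather*}
y=z'/z,\qquad r=\psi'/\psi,\\
b=r(y-1),\qquad b'=r^{-1}(y^{-1}-1).
\end{gather*}
Compatibility and equality of the velocities are $d+3$ linear equations in $(p,p')$:
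\begin{equation}\label{eq:pair}
b\cdot p=0,\qquad b'\cdot p'=0,\qquad\sum_i(p_i-p_i')\hat s_i=0 .
\end{equation}

The parameters $(y,[r])$, with $y\ne1$, range over an irreducible variety $Q$ of dimension $d+N$. The vectors $b$ and $b'$ are nonzero. The equations \eqref{eq:pair} are independent unless $b$ and $b'$ are proportional, and then their rank drops by at most one. Let $Q_0\subset Q$ be the locus of proportionality.

Over $Q\setminus Q_0$, choose in turn $[p:p']$, $z$, $[\psi]$ and $C$. The result is an open subset of a tower of bundles with irreducible fibers. It is irreducible, of dimension
\begin{multline*}
(d+N)+(2N-d-4)+(d+1)\\+(N-1)+(N-2)^2=N^2+d .
\end{multline*}

It remains to show that the points of $Q_0$ that actually occur have codimension at least two in $Q$. Let $I=\{i\mid y_i\ne1\}$. The first equation of \eqref{eq:pair} gives $|I|\ge2$, because all $p_i\ne0$. Proportionality says that $r_i^2y_i$ is constant on $I$. For fixed $y$, this imposes $|I|-1$ conditions on $[r]$. If $|I|=N$, there are at least two. Otherwise there is at least one, and $y$ also lies in a proper subgroup of $T$.

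The part of $B_2$ over $Q_0$ thus has dimension less than $N^2+d$ and contains no component. Hence $B_2$ is irreducible and $\Gamma$ is doubly transitive.

\subsubsection{A transposition}

First, $\pi|_R$ is generically finite. Otherwise, by Lemma~\ref{lem:jac}(1), it would have a fiber containing an algebraic curve, with $v_1,\dots,v_d,1$ linearly independent over $\mathbb Q$. On this curve $z$ is not constant, and $v\cdot dk-d\omega=0$. On the smooth compact model of the curve, one of $e^{ik_1},\dots,e^{ik_d},e^{-i\omega}$ has a zero or a pole. The residue there is a nontrivial integer relation among $v_1,\dots,v_d,1$, a contradiction.

So $D=\overline{\pi(R)}$ is a hypersurface. The ramification index along $R$ is two, because the Jacobian vanishes to first order.

Next we compute the conormal of $D$. On $\cY'$, differentiating \eqref{eq:Y} gives $\varphi^{\mathsf T}(dC)\psi=i(v\cdot dk-d\omega)$. Take the exterior derivative and contract it with a nonzero $\delta\in\ker d\pi$:
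\begin{equation}\label{eq:conormal}
\sum_{j,l}\delta(\varphi_j\psi_l)\,dC_{jl}+a\cdot dv=0,\qquad a=i\,\delta k .
\end{equation}
The covector $(\delta(\varphi\psi^{\mathsf T}),a)$ is nonzero, and it annihilates the image of $d\pi$. At a general point of any ramification hypersurface in $\cY'$ that dominates $D$, it is therefore the conormal of $D$. On $R$ we have $a\ne0$. Hence $D$ dominates the space of matrices $C$, and at a general point it is transversal to $\{C\}\times\CC^d$.

We may thus use the smooth proper family $\bar Y_C$ near a general point of $D$. The monodromy around $D$ is a product of disjoint cycles whose lengths are the ramification indices at the points of the fiber. By $(**)$ and Lemma~\ref{lem:jac}(1), all these points lie in $\cY'$. One of them, $(z,\psi,\varphi)$, is a general point of $R$. We claim that no other point $(z',\psi',\varphi')$ is ramified.

Suppose otherwise, and scale the two kernel vectors so that their covectors \eqref{eq:conormal} agree. They then have the same $u$, and
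\[
\delta\varphi\,\psi^{\mathsf T}+\varphi\,\delta\psi^{\mathsf T}=\delta\varphi'\,\psi'^{\mathsf T}+\varphi'\,\delta\psi'^{\mathsf T}.
\]
By \eqref{eq:tangent}, $\delta\psi\notin\CC\psi$ and $\delta\varphi\notin\CC\varphi$. The left side therefore has rank two, and
\[
\operatorname{span}(\psi,\delta\psi)=\operatorname{span}(\psi',\delta\psi').
\]
If $[\psi']=[\psi]$, then $z'=z$ and the two points coincide. So after rescaling $\psi'$ and $\delta\psi'$, we have
\[
\psi'=q\psi,\qquad q=r+c,\qquad \psi=c'\delta\psi'+c''\psi'
\]
for scalars $c,c',c''$, where $\delta\psi=r\psi$. Apply $C$ to $\psi'$ and to $\psi$, and use \eqref{eq:tangent} at both points. This gives
\[
z_i'q_i=z_i(q_i+u_i),\qquad z_i=z_i'(1+c'u_iq_i).
\]
By Lemma~\ref{lem:jac}(2), all $u_i\ne0$. Eliminating $z_i/z_i'$ gives $c'q_i(q_i+u_i)=-1$ for every $i$. So $(r_i+c)(r_i+c+u_i)$ is independent of $i$. For each $u$, this confines $r$ to a set of dimension at most two. Since $N\ge3$, this contradicts Lemma~\ref{lem:jac}(2).

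The monodromy around $D$ is therefore a transposition. A doubly transitive group containing one transposition contains them all, so $\Gamma=S_n$.

\subsubsection{Fixing the coin}

After removing a proper closed set of matrices $C$, the projection $(C,v)\mapsto C$ is a locally trivial fibration of $B$ \cite[Cor.~5.1]{Verdier}. Its fibers are connected. The monodromy group of a fiber is thus a normal subgroup of $\Gamma$, independent of $C$. It contains the transposition above, because $D$ is transversal to a fiber. Hence it equals $S_n$.

By $(*)$, every component of $Y_C$ contains a point where $v$ is unramified, so every component dominates $\CC^d$. Transitivity now shows that $Y_C$ is irreducible. With Lemma~\ref{lem:count}, this proves Theorem~\ref{thm:branches}. \qed

\subsection{Galois Group of the Limiting PDF}\label{sec:pdf}

Let $C$ be a generic unitary coin. The map
\[
(z,[\psi],[\varphi])\mapsto(1/\bar z,\,[\overline{z\varphi}],\,[\overline{z\psi}])
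\]
is an antiholomorphic involution of $Y_C$ that conjugates $v$. Its fixed locus is
\[
Y_\R\simeq\{(k,[\psi])\in\TT^d\times\PP^{N-1}\mid\hat U(k)\psi\in\CC\psi\}.
\]
On $Y_\R$ we have $v=\sum_is_i|\psi_i|^2$ for unit $\psi$. Since $Y_C$ is smooth, $Y_\R$ is a compact manifold of dimension $d$, even when bands cross.

A complex subvariety of $Y_C$ of dimension $e$ meets $Y_\R$ in real dimension at most $e$. By $(*)$, the eigenvalue is simple and $J\ne0$ outside a lower-dimensional subset of $Y_\R$. In particular $\mu$ is absolutely continuous, with density \eqref{eq:rho}.

\begin{lem}\label{lem:signs}
For general $v\in\R^d$, the sum of $\sgn J$ over the real branches is zero.
\end{lem}

\begin{proof}
The manifold $Y_\R$ is the zero set of the section $\hat U(k)\psi\bmod\psi$ of the complex vector bundle $T\PP^{N-1}$ over $\TT^d\times\PP^{N-1}$. A vector in the kernel of its derivative determines a tangent vector to $Y_C$ that is fixed by the involution. So the kernel has real dimension at most $d$, and the section vanishes transversally. This orients $Y_\R$.

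At a simple eigenvalue, the derivative along $\PP^{N-1}$ is a complex-linear isomorphism, so the orientation agrees with $dk$. The sum in question is thus the degree of $v\colon Y_\R\to\R^d$. This degree is zero because the image is compact.
\end{proof}

\begin{lem}\label{lem:indep}
Let $g$ be a rational function on $Y_C$ whose branches $g_1(v),\dots,g_n(v)$ are not all equal. Then $c\mapsto\sum_jc_jg_j$ is injective on $V_0=\{c\in\CC^n\mid\sum_jc_j=0\}$.
\end{lem}

\begin{proof}
The kernel is a proper subspace of $V_0$ invariant under monodromy. A doubly transitive group acts irreducibly on $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abel}]
At a simple eigenvalue, $\Pi=\psi(z\varphi)^{\mathsf T}/\sum_ip_i$. For a finitely supported state, $\hat\Psi_0$ and its complex conjugate are Laurent polynomials in the $e^{ik_l}$. So $w$ is the restriction of a nonzero rational function on $Y_C$, as is $J$. For the Konno function, $w=1/N$.

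Put $g=(2\pi)^{-d}w/J$. Near a general point of the support, the set of real branches is constant and nonempty, and
\[
\rho=\sum_{j=1}^n\varepsilon_jg_j .
\]
Here $\varepsilon_j=\sgn J_j$ for real branches and $\varepsilon_j=0$ for the others. By Lemma~\ref{lem:signs}, $\varepsilon$ is a nonzero vector in $V_0$ with $m/2$ entries of each sign. Since $w>0$ on the real branches, the $g_j$ take both signs and are not all equal.

The monodromy group $S_n$ is the Galois group of the field generated by all branches. By Lemma~\ref{lem:indep}, the conjugates of $\rho$ correspond bijectively to the rearrangements of $\varepsilon$. This gives the degree. The rearrangements span $V_0$, on which $S_n$ acts faithfully. Hence the minimal polynomial of $\rho$ has Galois group $S_n$.

Finally, $S_n$ is solvable exactly when $n\le4$. By \eqref{eq:n} this means that $d=1$ and $\sum_{i<j}|s_i-s_j|\le2$. For $N\ge3$, this happens exactly when $N=3$ and two steps are equal.
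\end{proof}

\subsection{Caustics and the Support}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
The weight $w$ is positive and $v$ is a local diffeomorphism on a dense open subset of $Y_\R$. Hence the support is $S=v(Y_\R)$. This set is compact, semialgebraic, and the closure of its interior.

\emph{Boundary.} Every point of $\partial S$ is a critical value of $v$. Moreover $\partial S$ disconnects every ball centered on it, so it has local dimension $d-1$ everywhere.

The band crossings are the points of $Y_\R\cap E$. If $d\le2$ there are none, because matrices of corank at least two have codimension $4>\dim T$. If $d\ge3$, then Lemma~\ref{lem:jac}(3) and $(*)$ show that the critical points in $E$ form a set of dimension at most $d-2$.

A dense subset of $\partial S$ therefore consists of velocities of simple eigenvalues with $J=0$. So $\partial S$ lies in the caustic. The terms of \eqref{eq:rho} are nonnegative, so $f$ is essentially unbounded near these velocities, and hence near every point of $\partial S$.

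\emph{Connectedness.} We show that $v(Y_\R)$ is connected for every unitary coin. Let $\bar s=N^{-1}\sum_is_i$. List the eigenphases in nondecreasing order as continuous functions $\omega_j(k)$ on $\R^d$, where $j\in\Z$ and $\omega_{j+N}=\omega_j+2\pi$. The determinant of $\hat U(k)$ gives
\[
\sum_{j=1}^N\omega_j=N\bar s\cdot k+\text{const}.
\]
This sum determines the labelling. Hence each $\omega_j-\bar s\cdot k$ is periodic under $2\pi N\Z^d$.

Let $S^{(j)}$ be the set of velocities of all eigenvectors belonging to $\omega_j(k)$, $k\in\R^d$. It is connected, because the corresponding pairs $(k,[\psi])$ map properly onto $\R^d$ with connected fibers. If $\omega_j=\omega_{j+1}$ somewhere, then $S^{(j)}$ meets $S^{(j+1)}$.

Otherwise, consider a maximum of $\omega_j-\bar s\cdot k$. The one-sided derivative of $\omega_j$ in a direction $e$ is the largest eigenvalue of the compression of $\diag(e\cdot s_i)$ to the eigenspace \cite{Kato}. At the maximum it is at most $e\cdot\bar s$. Applying this to $\pm e$ shows that the compression is the scalar $e\cdot\bar s$. So $\bar s\in S^{(j)}$.

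Each $S^{(j)}$ thus meets the next one or contains $\bar s$. Since $S^{(j+N)}=S^{(j)}$, their union is connected.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The limit law of every homogeneous QW consists of densities on rational affine subspaces. For a generic coin it has a piecewise algebraic PDF, built from $\binom{2d}{d}\Delta$ branches that are permuted by the full symmetric group. A closed formula for general coins is therefore impossible as soon as there are three different steps or four internal states. The description of the boundary by caustics nevertheless persists in every dimension, and the large Galois group yields the local limit theorem.

Two problems remain open here. One is to classify the exceptional coins with a solvable PDF. The other is to compute the Galois group for walks that apply several coins in each time step.

\appendix

\section{Proof of Theorem~\ref{thm:local}}

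\emph{Step 1: the wave function.} Put $\Phi_t(v)=t^{d/2}\Psi_t(\lfloor tv\rfloor)$ and
\begin{gather*}
\tilde\Phi_t(v)=\sum_je^{i\vartheta_j}a_j(v),\\
\vartheta_j=k_j\cdot\lfloor tv\rfloor-t\omega_j-\tfrac\pi4\sigma_j,
\end{gather*}
where $\sigma_j$ is the signature of $\nabla^2\omega$ on the $j$th real branch. We claim that $\Phi_t-\tilde\Phi_t\to0$ in $L^2(\R^d)$.

Both functions are linear in $\Psi_0$, with norms at most $\sqrt n\,\|\Psi_0\|$. By density, we may assume that $\hat\Psi_0$ is a smooth section of one eigenline, supported in a small ball on which $\nabla\omega$ is a diffeomorphism. Stationary phase, applied to
\[
\Psi_t(x)=(2\pi)^{-d}\int e^{i(k\cdot x-t\omega(k))}\hat\Psi_0(k)\,dk,
\]
then gives $\Phi_t-\tilde\Phi_t\to0$ locally uniformly. In this case the two functions have equal norms, and $\tilde\Phi_t$ is supported in a fixed compact set. The claim follows.

The sum in the theorem equals $\int F(\lfloor tv\rfloor/t,\|\Phi_t(v)\|^2)\,dv$. By the claim and the uniform continuity of $F$, we may replace it by $\int F(v,\|\tilde\Phi_t(v)\|^2)\,dv$.

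\emph{Step 2: the phases.} It suffices to work on a small closed ball on which all branches are analytic and the set of real branches is constant and nonempty. The integrand is bounded, continuous in the phases, and unchanged by a common shift of them. Approximate it by its Fej\'er means in the phases. It then suffices to show that
\begin{equation}\label{eq:weyl}
\int\chi(v)\,e^{i\sum_jc_j\vartheta_j}\,dv\to0
\end{equation}
for bounded measurable $\chi$ and every nonzero $c\in\Z^m$ with $\sum_jc_j=0$.

Put $\kappa=\sum_jc_jk_j$ and $\Lambda=\sum_jc_j(k_j\cdot v-\omega_j)$, so that $\nabla\Lambda=\kappa$. The matrices $\partial k_j/\partial v$ are branches of $(\nabla^2\omega)^{-1}$, whose entries are rational on $Y_C$. They are not all equal, by Lemma~\ref{lem:signs}. Lemma~\ref{lem:indep}, applied to a suitable entry, shows that $\kappa$ is not constant.

Up to a constant factor, the exponential in \eqref{eq:weyl} is $e^{it\Lambda(v)}e^{-i\kappa(v)\cdot\xi}$ with $\xi=tv-\lfloor tv\rfloor$. Multiply it by a smooth cutoff in $\xi$ that vanishes near the boundary of the unit cube. The resulting error is arbitrarily small for large $t$. Expanding in a Fourier series in $\xi$ reduces \eqref{eq:weyl} to integrals
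\[
\int\chi_l(v)\,e^{it(\Lambda(v)+2\pi l\cdot v)}\,dv,\qquad l\in\Z^d .
\]
The gradient $\kappa+2\pi l$ of the phase is analytic and not constant, so it is nonzero almost everywhere. The phase therefore maps $\chi_l\,dv$ to an absolutely continuous measure on $\R$. The Riemann--Lebesgue lemma completes the proof. \qed

\section{Proof of Proposition~\ref{prop:fourier}}

\emph{The velocity map.} Multiply the coin by $-i$, which only shifts $\omega$. Put $\zeta=e^{2\pi i/3}$ and $e^{ik}=\zeta^2e^{iq}$. Then $\det\hat U=1$ and
\[
\operatorname{tr}\hat U=-i(2\zeta^2\cos q+\zeta)/\sqrt3 .
\]
The number $e^{2i\theta}$ is an eigenvalue exactly when $\sin3\theta=\operatorname{Im}(e^{i\theta}\operatorname{tr}\hat U)$. With $\tau=\tan(\theta+\pi/3)$, which is a M\"obius function of the eigenvalue, this becomes
\[
4\cos q=1-\sqrt3\,h(\tau),\qquad h(\tau)=\frac{\tau(7-\tau^2)}{1+\tau^2}.
\]
There is no flat band. Differentiating, with $\omega=-2\theta$, gives
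\[
v=\frac{8(1+\tau^2)\sin q}{\sqrt3\,D},\qquad \frac34v^2=R(\tau):=\frac{M}{D^2},
\]
where
\begin{align*}
D&=\tau^4+10\tau^2-7,\\
M&=16(1+\tau^2)^2-\bigl(1+\tau^2-\sqrt3\,\tau(7-\tau^2)\bigr)^2 .
\end{align*}

The zeros of $D$ are the critical points of $h$, and there $h^2=-13\pm16\sqrt2$. The zeros of $M$ are the solutions of $h=-\sqrt3$ and $h=5/\sqrt3$. So $M$ has six simple zeros and is coprime to $D$. It follows that the complex dispersion curve is irreducible, with function field $\CC(\tau,\sin q)=\CC(\tau,v)$. It also follows that $R$ has degree eight, with six simple zeros and a double zero at infinity. Its monodromy around $0$ is a transposition.

\emph{Primitivity.} Suppose that $R=R_1\circ R_2$ with both degrees at least two. A multiple zero of $R_1$ would give multiple zeros of $R$ of total multiplicity at least four. So the zeros of $R_1$ are simple, and $R_2$ is ramified at infinity. There are three cases.

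(i) If $\deg R_2=2$, then $R$ is invariant under some map $\tau\mapsto c-\tau$. The roots of $D$ sum to zero, so $c=0$. But $M$ has the nonzero odd part $2\sqrt3\,\tau(7+6\tau^2-\tau^4)$.

(ii) If $\deg R_1=2$ and $R_1$ has two simple poles, place them at $0$ and $\infty$. All zeros and poles of $R_2$ are then double. So $R_2$ is the square of a function of degree two, which leads back to (i).

(iii) If $\deg R_1=2$ and $R_1$ has a double pole, let $b\ne0$ be its finite critical value. Then $M-bD^2=-bW^2$ for a monic quartic $W=\sum_jw_j\tau^j$. The coefficient of $\tau^7$ gives $w_3=0$. The odd part of $W^2$ is then $2w_1\tau(\tau^4+w_2\tau^2+w_0)$, so $w_0=-7$. The constant terms now give $15-49b=-49b$, which is false.

Thus $R$ is indecomposable, and by L\"uroth's theorem its monodromy group is primitive. A primitive group containing a transposition is symmetric. So $4M-3v^2D^2$ has Galois group $S_8$ over $\CC(v^2)$, and $A_8$ or $S_8$ over $\CC(v)$.

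\emph{The PDF.} In one dimension the eigenvalues can be chosen analytic in $k\in\R$ \cite{Kato}. They are then periodic, with period a multiple of $2\pi$, and so are their velocities. A periodic function crosses a regular value equally often upward and downward. This proves Lemma~\ref{lem:signs} for this walk. The group $A_8$ is doubly transitive, so Lemma~\ref{lem:indep} holds as well. The proof of Theorem~\ref{thm:abel} now applies with $A_8$ or $S_8$ in place of $S_n$. \qed

\end{document}
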